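\documentclass[reprint,nofootinbib,amssymb,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\def\thesection{\arabic{section}}
\renewcommand{\paragraph}[1]{\vspace{.3em}\indent{\bfseries\boldmath #1 ---} }
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\rep}[1]{\mathbf{#1}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\hc}{\mathrm{H.c.}}

\begin{document}

\title{\boldmath Gauging All of $\U(2)$: Flavor Hierarchies from One Ratio of Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We gauge the $\U(2)$ flavor symmetry of left-handed quarks and right-handed charged leptons, including its Abelian factor. If the only new chiral fermions are neutral singlets, anomaly cancellation fixes the charges of all Standard Model fields: right-handed up quarks must join the doublets, and the bottom and tau Yukawa couplings are forbidden. We construct a renormalizable model with this gauge group and no imposed global symmetry. One ratio of scales, $\epsilon\simeq0.05$, gives $y_b,y_\tau,|V_{cb}|\sim\epsilon$ and $y_c,y_s,y_\mu\sim\epsilon^2$, while a finite one-loop box generates the first family. The three spurions of $\U(2)_{10}\times\mathbb Z_2$ are thus replaced by $\epsilon$ and a loop factor. We derive the vacuum, show that the pattern survives to all loop orders, and give a benchmark whose nonzero couplings lie between $0.2$ and $1$. The singlets that cancel the last anomalies generate anarchic neutrino masses.
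\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The charged fermions of the Standard Model (SM) display three kinds of hierarchy. Masses fall steeply from one generation to the next, and quark mixing is small. The fall is roughly twice as steep, on a logarithmic scale, for up-type quarks as for down-type quarks and charged leptons. Finally, the bottom and the tau are much lighter than the top. Neutrinos share none of these features, and their mixing is compatible with a structureless mass matrix~\cite{HMW}.

A $\U(2)$ symmetry of the two light generations is a classic explanation of the first hierarchy~\cite{BDH,BHRR,LZ}. Antusch, Greljo, Stefanek and Thomsen~\cite{AGST} showed that it is enough to charge left-handed quarks and right-handed charged leptons, which leaves the neutrinos unconstrained. They also obtained all three hierarchies from the variant $\U(2)_{10}\times\mathbb Z_2$, where $\U(2)_{10}$ acts on the $\SU(5)$ ten-plets.\footnote{The idea that the ten-plets carry the generation hierarchy appears already in Ref.~\cite{BabuBarr}.} This takes three independent spurions, of sizes $(V_Z,a,b)=(0.01,0.03,0.002)$. The $\U(1)$ factor is global and anomalous, and the $\mathbb Z_2$ is added to suppress $y_b$ and $y_\tau$. A realistic gauge theory of this variant was left as an open problem.

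Related work has reduced the number of small inputs. With a gauged $\SU(2)_{q+\ell}$, the first family can be generated radiatively~\cite{GT}, and quark--lepton unification then leaves one ratio of scales~\cite{GTT}. However, $y_b$ is made small by hand, and large lepton mixing requires hierarchical parameters in the neutrino sector. More recently, Greljo and Valenti~\cite{GV} derived $a$ and $b$ from one spurion of higher flavor spin. They showed that a generic such spurion fails when $q$ and $u$ share an $\SU(2)$, and their model for all three hierarchies uses $\U(2)_{q+e}\times\U(2)_u\times G$, with $G=\mathbb Z_2$, $\U(2)$ or $\SU(3)$.\footnote{Gauged $\SU(2)\times\U(1)$ family groups with other fermion assignments appear in Refs.~\cite{BabuMohapatra,Maekawa}. There are also many anomaly-free Abelian models of the Froggatt--Nielsen type~\cite{FN,CJRY,Tavartkiladze,STZ,BCT}, in which the charges are chosen to fit the spectrum.}

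Here, we obtain all three hierarchies and anarchic neutrinos from a single gauged $\U(2)$ with one small input. Anomaly cancellation selects $\U(2)_{10}$ and supplies the selection rule previously assigned to the $\mathbb Z_2$ (Section~\ref{sec:anomalies}). The anomaly-free charges also allow two operators that would ruin the spectrum, and exactly one choice of tree-level mediators for the leading Yukawa operators avoids them (Section~\ref{sec:selection}). In the resulting theory, these two operators arise at one loop and give mass to the first family (Section~\ref{sec:model}). In the language of Ref.~\cite{AGST}, we find
\begin{equation}\label{eq:main}
V_Z\sim a\sim\epsilon,\qquad b\sim\xi\equiv\frac1{32\pi^2}\simeq0.003,
\end{equation}
where $\epsilon$ is the ratio of the flavor-breaking scale to the mediator mass. To our knowledge, this is the first realistic anomaly-free gauge theory of $\U(2)_{10}$.

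\section{Symmetry fixed by anomalies}
\label{sec:anomalies}

All fermions are written as left-handed Weyl fields, so $u,d,e$ denote the conjugates of the right-handed fields. The Higgs doublet $H$ has hypercharge $1/2$. We gauge $\SU(2)\times\U(1)_X$ under four assumptions:
\begin{enumerate}
\item As in Ref.~\cite{AGST}, $q$ and $e$ transform as $\rep2\oplus\rep1$, and the three $\ell_p$ are singlets.
\item Up to generation-universal charges, $X$ is the $\U(1)$ factor of $\U(2)$. Each doublet has one more unit of $X$ than its third-generation partner, and a species made of three singlets has a common charge.
\item The top Yukawa coupling is allowed.
\item Any new chiral fermion is neutral under both the SM and the flavor $\SU(2)$.
\end{enumerate}
These conditions have one solution for the SM fields, up to adding a multiple of hypercharge to $X$.

Consider first the non-Abelian factor. Let $I_\psi=0,1,4$ if the three generations of $\psi$ form three singlets, $\rep2\oplus\rep1$, or $\rep3$, respectively. The $\SU(2)^2\,\U(1)_Y$ anomaly cancels if
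\begin{equation}
I_q-2I_u+I_d-I_\ell+I_e=0 .
\end{equation}
Assumption 1 reduces this to $I_d=2(I_u-1)$, whose only solution is $I_u=1$, $I_d=0$. The doublets are therefore $\psi_\alpha=q_\alpha,u_\alpha,e_\alpha$ with $\alpha=1,2$, and the group is $\SU(2)_{10}$. There are ten doublets, so the global anomaly~\cite{Witten} vanishes.

Next, let $X_\psi$ be the charge of the third generation. The mixed anomalies of $X$ with $\SU(3)_c^2$, $\SU(2)_L^2$ and $\U(1)_Y^2$ vanish if
\begin{align}
2X_q+X_u+X_d&=-2,\nonumber\\
3X_q+X_\ell&=-2,\\
X_q+8X_u+2X_d+3X_\ell+6X_e&=-10 .\nonumber
\end{align}
Eliminating $X_d$ and $X_\ell$ gives $X_e=2X_q-X_u$. We use the hypercharge shift to set $X_q=X_u\equiv z$. Then
\begin{equation}\label{eq:z}
X_e=z,\qquad X_d=X_\ell=-2-3z,\qquad X_H=-2z,
\end{equation}
where the last relation is assumption 3. The charges commute with $\SU(5)$, although we did not require this, and so the $\U(1)_Y\,\U(1)_X^2$ anomaly cancels. The $\SU(2)_{10}^2\,\U(1)_X$ anomaly is proportional to $10(z+1)$ and fixes $z=-1$.

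The SM fermions now contribute $-10+15=5$ to both $\sum X$ and $\sum X^3$. If $k$ singlets of a common charge $n$ cancel these sums, then $kn=kn^3=-5$. We thus add five right-handed neutrinos $N_r$ with $X=-1$. The result is the upper part of Table~\ref{tab:fields}.

\begin{table}[t]
\centering
\begin{tabular}{lccc}
\hline\hline
Field & Copies & $\SU(2)_{10}$ & $X$\\
\hline
$q_\alpha,\ u_\alpha,\ e_\alpha$ & 1 & $\rep2$ & $0$\\
$q_3,\ u_3,\ e_3$ & 1 & $\rep1$ & $-1$\\
$d_p,\ \ell_p$ & 3 & $\rep1$ & $+1$\\
$N_r$ & 5 & $\rep1$ & $-1$\\
$H$ & 1 & $\rep1$ & $+2$\\
\hline
$Q,\ U,\ E$ & 1 & $\rep1$ & $-1$\\
$D_j,\ L_j$ & 3 & $\rep1$ & $+3$\\
$S_j$ & 3 & $\rep1$ & $-3$\\
\hline
$\Phi^\alpha,\ \Phi'^\alpha$ & 1 & $\rep2$ & $-1$\\
$\chi$ & 1 & $\rep1$ & $+2$\\
\hline\hline
\end{tabular}
\caption{Chiral fermions and the Higgs (top), vector-like fermions (middle), and flavons (bottom). Each vector-like field $\Psi$ comes with a partner $\bar\Psi$ in the conjugate representation of the full gauge group. The fields $Q,U,E,D,L$ have the SM charges of $q,u,e,d,\ell$. The $N_r$, $S_j$ and flavons are SM singlets.}
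\label{tab:fields}
\end{table}

By Eq.~\eqref{eq:z}, the bottom and tau Yukawa couplings carry
\begin{equation}
X(q_3d_pH^\dagger)=X(e_3\ell_pH^\dagger)=-2
\end{equation}
for any $z$. \emph{Once the $\U(1)$ factor is gauged, the top is the only SM fermion with a renormalizable Yukawa coupling.} This factor cannot simply be dropped. Gauging $\SU(2)_{10}$ alone would allow $\varepsilon^{\alpha\beta}q_\alpha u_\beta H$, and with it equal, unsuppressed up and charm masses.\footnote{Unbroken $\SU(5)$ with the Higgs in a $\rep5$ also forbids this term~\cite{BHRR}. We assume only the SM gauge group.}

\section{$\U(2)_{10}$ selection rules and their mediators}
\label{sec:selection}

At dimension five, mixing with the third generation and the bottom and tau masses come from
\begin{equation}\label{eq:wanted}
\begin{aligned}
\Op_1&=(q_\alpha\Phi^\alpha)u_3H,\quad q_3(u_\alpha\Phi^\alpha)H,\\
\Op_2&=\chi\,q_3d_pH^\dagger,\quad \chi\,e_3\ell_pH^\dagger .
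\end{aligned}
\end{equation}
These operators fix the flavons to be $\Phi\sim\rep2_{-1}$ and $\chi\sim\rep1_{2}$, a doublet and a singlet as in Refs.~\cite{BDH,LZ}. A gauge transformation brings any pair of nonzero VEVs to
\begin{equation}\label{eq:vev}
\langle\Phi\rangle=(0,v_\Phi),\qquad\langle\chi\rangle=v_\chi ,
\end{equation}
with $v_{\Phi,\chi}>0$, so there is no alignment to arrange. The unbroken subgroup is a $\mathbb Z_2$ that acts as fermion parity.

With $\widetilde\Phi^\alpha=\varepsilon^{\alpha\beta}\Phi^*_\beta$ and $\varepsilon^{12}=\varepsilon_{12}=1$, the same flavons also allow
\begin{equation}\label{eq:danger}
\begin{aligned}
\Op_3&=\chi^*\varepsilon^{\alpha\beta}q_\alpha u_\beta H,\\
\Op_4&=(q_\alpha\widetilde\Phi^\alpha)d_pH^\dagger,\quad(e_\alpha\widetilde\Phi^\alpha)\ell_pH^\dagger .
\end{aligned}
\end{equation}
If all four coefficients were comparable, $\Op_3$ would give $y_u\simeq y_c$, and $\Op_4$ would make a second down-type quark as heavy as the bottom. A spurion analysis with generic coefficients therefore rejects the anomaly-free charges.

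In a renormalizable theory, however, an allowed operator need not arise at tree level~\cite{LNS,Duque,AFHM}. A tree diagram for $\Op_1$ or $\Op_2$ has one internal line in one of three channels, and the channel fixes the spin and charges of that line. Table~\ref{tab:mediators} lists all cases. Four of the six mediators have a further allowed coupling that generates $\Op_3$ or $\Op_4$ at tree level. The list is the same for the second operator in each line of Eq.~\eqref{eq:wanted}. For generic couplings, the mediators must therefore be $Q,U\sim\rep1_{-1}$ and $D,L\sim\rep1_{+3}$.

\begin{table}[t]
\centering
\begin{tabular}{ccccc}
\hline\hline
 & Channel & Mediator & Further coupling & Induces\\
\hline
$\Op_1$ & $q_\alpha\Phi$ & $Q\sim\rep1_{-1}$ & & \\
 & $u_3\Phi$ & $U'\sim\rep2_{-2}$ & $\bar U'^\alpha u_\alpha\chi^*$ & $\Op_3$\\
 & $H\Phi$ & $H'\sim\rep2_{+1}$ & $\varepsilon^{\alpha\beta}q_\alpha d\,H'^\dagger_\beta$ & $\Op_4$\\
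\hline
$\Op_2$ & $d\chi$ & $D\sim\rep1_{+3}$ & & \\
 & $q_3\chi$ & $Q'\sim\rep1_{+1}$ & $\bar Q'q_\alpha\widetilde\Phi^\alpha$ & $\Op_4$\\
 & $H^\dagger\chi$ & $H''\sim\rep1_{0}$ & $\varepsilon^{\alpha\beta}q_\alpha u_\beta H''$ & $\Op_3$\\
\hline\hline
\end{tabular}
\caption{All tree-level mediators of $q_\alpha\Phi^\alpha u_3H$ and $\chi q_3dH^\dagger$. The scalars $H'$ and $H''$ have the SM charges of $H$.}
\label{tab:mediators}
\end{table}

We add $E$, which completes a ten-plet and couples the light charged leptons to the Higgs. One ten-plet will be enough. Three copies of $D$ are necessary, since otherwise one combination of the $d_p$ has only gauge interactions and stays massless. The same holds for $L$.

\section{A renormalizable completion}
\label{sec:model}

With one doublet flavon, the rotation $\Phi\to e^{i\theta}\Phi$, $\psi_\alpha\to e^{-i\theta}\psi_\alpha$ is an accidental symmetry. Combined with the diagonal generator of $\SU(2)_{10}$, it leaves the vacuum invariant and rotates only $\psi_1$, so the first family is massless. We break it with a second, heavy copy $\Phi'$. The general flavon potential is
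\begin{align}\label{eq:V}
V={}&M_0^2|\Phi'|^2-m_\Phi^2|\Phi|^2-m_\chi^2|\chi|^2\nonumber\\
&-\mu\big(\chi\,\varepsilon_{\alpha\beta}\Phi'^\alpha\Phi^\beta+\hc\big)+V_4 ,
\end{align}
where we have diagonalized the doublet mass matrix and chosen $\mu>0$. The quartic terms $V_4$ preserve the accidental symmetry, with $\Phi'$ rotating like $\Phi$, so only $\mu$ breaks it.

The general mass and Yukawa terms of the charged fermions are
\begin{align}\label{eq:L}
-\mathcal L\supset{}&\sum_{\psi=q,u,e}\bar\Psi\big[M_\Psi\Psi+(\kappa_\psi\Phi^\alpha+\kappa'_\psi\Phi'^\alpha)\psi_\alpha\big]\nonumber\\
&+\sum_{f=d,\ell}\bar F_j\big[M_{F_j}F_j+\kappa_f^{jp}\chi f_p\big]\nonumber\\
&+x_u^{AB}Q_AU_BH+x_d^{Aj}Q_AD_jH^\dagger+x_e^{Aj}E_AL_jH^\dagger\nonumber\\
&+\bar x_u\bar Q\bar UH^\dagger+\bar x_d^j\bar Q\bar D_jH+\bar x_e^j\bar E\bar L_jH+\hc
\end{align}
Here $\Psi=Q,U,E$ and $F=D,L$. The indices $A,B=2,3$ label $\Psi_2\equiv\Psi$ and $\Psi_3\equiv\psi_3$. Field redefinitions have removed $\bar\Psi\psi_3$ and made the masses diagonal and positive.

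We take all dimensionless couplings to be generic and of order one. There are two scales: $M_0$, $\mu$ and the fermion masses are of order $M$, while $m_\Phi$ and $m_\chi$ are of order $\epsilon M$. We show in App.~\ref{app:vacuum} that, on an open set of parameters, the tree-level potential has a unique global minimum up to gauge transformations. It is given by Eq.~\eqref{eq:vev}, with $v_{\Phi,\chi}\sim\epsilon M$, and by
\begin{equation}\label{eq:induced}
\langle\Phi'\rangle=\big(\mu v_\chi v_\Phi/M_0^2,\ 0\big)+O(\epsilon^3M).
\end{equation}

At tree level, the light fermions reach the Higgs through their mixing with the heavy ones,
\begin{equation}\label{eq:mix}
\Psi\simeq a_\psi(\psi_2+t_\psi\psi_1),\qquad F_j\simeq c_f^{jp}f_p ,
\end{equation}
where
\begin{equation}
a_\psi=-\frac{\kappa_\psi v_\Phi}{M_\Psi},\quad
t_\psi=\frac{\kappa'_\psi}{\kappa_\psi}\frac{\mu v_\chi}{M_0^2},\quad
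c_f^{jp}=-\frac{\kappa_f^{jp}v_\chi}{M_{F_j}}
\end{equation}
are all of order $\epsilon$. Only one combination of $\psi_1$ and $\psi_2$ mixes with $\Psi$, so the tree-level Yukawa matrices have rank two. The mixing $c_f$ suppresses all down-type and charged-lepton masses by a seesaw~\cite{Berezhiani}.

At one loop, a box diagram containing the $\mu$ vertex generates $\Op_3$ and $\Op_4$.\footnote{Radiative lifting of the rank is an old idea~\cite{BKM}. Refs.~\cite{GT,GTT} realize it with leptoquarks, and Ref.~\cite{AGST} suggested a heavy $\Phi'$ together with a second Higgs doublet. Our box needs neither leptoquarks nor a second Higgs doublet.} Their contributions to the Yukawa matrices, derived in App.~\ref{app:matching}, are
\begin{align}
\delta_u&=\frac{\mu v_\chi}{16\pi^2}\,(\kappa'_q\kappa_u-\kappa_q\kappa'_u)\,I(M_Q,M_U;x_u^{22},\bar x_u),\nonumber\\
\delta_d^p&=\frac{\mu v_\Phi}{16\pi^2}\,\kappa'_q\sum_jI(M_Q,M_{D_j};x_d^{2j},\bar x_d^j)\,\kappa_d^{jp},\label{eq:delta}
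\end{align}
and $\delta_e^p$ follows by replacing quarks with leptons. The loop function is finite:
\begin{equation}\label{eq:I}
I(M_1,M_2;x,\bar x)=\!\int_0^\infty\!\!\frac{ds\,(M_1M_2\,x-s\,\bar x^*)}{(s+M_0^2)(s+M_1^2)(s+M_2^2)} .
\end{equation}
For equal masses, $I=(x-\bar x^*)/2M^2$. All the $\delta$'s are therefore of order $\xi\epsilon$.

We now rotate each doublet by its small angle $t_\psi$, so that only $\psi_2$ appears in Eq.~\eqref{eq:mix}. With rows labeled by $q$ or $e$, the Yukawa matrices are
\begin{equation}\label{eq:Yu}
Y_u\simeq\begin{pmatrix}
(t_q-t_u)\delta_u&\delta_u&0\\
-\delta_u&a_qx_u^{22}a_u&a_qx_u^{23}\\
0&x_u^{32}a_u&x_u^{33}
\end{pmatrix},
\end{equation}
\begin{equation}\label{eq:Yd}
Y_d^{ip}\simeq\begin{pmatrix}\delta_d^p\\ a_q\,x_d^{2j}c_d^{jp}\\ x_d^{3j}c_d^{jp}\end{pmatrix},\qquad
Y_e^{ip}\simeq\begin{pmatrix}\delta_e^p\\ a_e\,x_e^{2j}c_\ell^{jp}\\ x_e^{3j}c_\ell^{jp}\end{pmatrix}.
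\end{equation}
Appendix~\ref{app:matching} shows that every other contribution, at any loop order, changes the displayed nonzero entries by a relative amount of at most $O(\epsilon)$ or $O(\xi)$, up to logarithms. The zeros are $O(\xi\epsilon^2)$.

For $\xi\ll\epsilon\ll1$ and generic couplings, perturbative diagonalization (App.~\ref{app:diag}) gives our main result:
\begin{equation}\label{eq:pattern}
\begin{aligned}
(y_u,y_c,y_t)&\sim(\xi^2+\xi\epsilon^2,\ \epsilon^2,\ 1),\\
(y_d,y_s,y_b)\sim(y_e,y_\mu,y_\tau)&\sim(\xi\epsilon,\ \epsilon^2,\ \epsilon),\\
(|V_{us}|,|V_{cb}|,|V_{ub}|)&\sim(\xi/\epsilon,\ \epsilon,\ \xi).
\end{aligned}
\end{equation}
For $\epsilon\simeq0.05$ one has $\epsilon^2\simeq\xi$, and this is the $\U(2)_{10}\times\mathbb Z_2$ pattern with the identification~\eqref{eq:main}. The smallest spurion is now a loop factor. Its size can be compared directly with $|V_{ub}|\simeq0.004$, since neither depends on $\epsilon$ in Eq.~\eqref{eq:pattern}. The doubled hierarchy of the up sector, $y_u/y_c\sim(y_d/y_s)^2$, arises because the up quark needs two insertions of $\mu$.

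The benchmark in App.~\ref{app:diag} reproduces the nine masses and the four CKM parameters at leading order. It has one common heavy mass and $v_\Phi=v_\chi=0.05M$, and its nonzero couplings lie between $0.23$ and $1$ in magnitude.

\section{Neutrinos and the flavor scale}
\label{sec:neutrinos}

The charge that anomaly cancellation assigns to the $N_r$ is the one needed for a Majorana mass from $\chi$. They couple to the lepton doublets through the vector-like singlets $S_j$,
\begin{align}\label{eq:Lnu}
-\mathcal L\supset{}&x_\nu^{pj}\ell_pS_jH+\bar S_j\big(M_{S_j}S_j+\kappa_\nu^{jr}\chi^*N_r\big)\nonumber\\
&+\tfrac12h^{rs}\chi N_rN_s+\hc
\end{align}
Equations~\eqref{eq:L} and~\eqref{eq:Lnu} exhaust the gauge-invariant renormalizable mass and Yukawa terms. Baryon number is an accidental symmetry.

Integrating out the $S_j$ gives $S_j\simeq c_\nu^{jr}N_r$, with $c_\nu^{jr}=-\kappa_\nu^{jr}v_\chi/M_{S_j}$. Integrating out the $N_r$ then gives a double seesaw~\cite{MohapatraValle},
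\begin{equation}
m_\nu\simeq-\frac{v_{\rm EW}^2}{v_\chi}\,x_\nu c_\nu h^{-1}c_\nu^Tx_\nu^T\sim\epsilon\,\frac{v_{\rm EW}^2}{M},
\end{equation}
with $v_{\rm EW}=174$\,GeV. No charge distinguishes the copies of $\ell$, $S$ or $N$. The matrix $m_\nu$ is therefore anarchic, and any neutrino masses and mixings can be accommodated.

For order-one couplings, $m_\nu\sim0.05$\,eV implies $M\sim3\times10^{13}$\,GeV and $v_{\Phi,\chi}\sim10^{12}$\,GeV. This scale passes an independent test. Gravity may generate $\Op_3$ and $\Op_4$ with coefficients $1/M_{\rm Pl}$, where $M_{\rm Pl}=2.4\times10^{18}$\,GeV. Such terms stay below $y_e$ as long as $v_{\Phi,\chi}\lesssim7\times10^{12}$\,GeV. The vector-like fermions raise each SM one-loop beta-function coefficient by $4$ (in GUT normalization), which keeps the SM gauge couplings perturbative up to $M_{\rm Pl}$.

At this scale, flavor-changing effects are unobservable. The scale can be lowered by taking $x_\nu$ small, which is technically natural and leaves Eq.~\eqref{eq:pattern} intact. The flavor gauge bosons then mediate $\mu\to e$ conversion and $K_L\to\mu e$, which require $v_\Phi\gtrsim$\,PeV~\cite{AGST,GT,DDM}.

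\section{Outlook and Conclusions}
\label{sec:conc}

Several questions remain. The ratio $\epsilon$ is an input, and the light flavon masses, like the Higgs mass, are not protected by a symmetry. The order-one couplings are free, so Eq.~\eqref{eq:pattern} predicts orders of magnitude only. The fermions fill complete $\SU(5)$ multiplets, which invites a unified embedding. Since $\delta_u$ vanishes when $q$ and $u$ have equal couplings, the up-quark mass would then probe $\SU(5)$ breaking or a second ten-plet. A low-scale version would need a full analysis of meson mixing and lepton flavor violation.

To summarize, the $\U(2)$ symmetry of Ref.~\cite{AGST} explains more when all of it is gauged. Anomaly cancellation brings in the right-handed up quarks and forbids the bottom and tau Yukawa couplings. The charges then select the mediators. One ratio of scales and one loop factor give all the hierarchies of the charged fermions and the CKM matrix, and the neutrinos remain anarchic. No discrete symmetry, second Higgs doublet, or new chiral fermion with SM charges is needed.

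\appendix
\renewcommand{\thesection}{\Alph{section}}

\section{The vacuum}
\label{app:vacuum}

We set $H=0$ and assume the usual tuning that keeps the Higgs light. Let $R^2=|\Phi|^2+|\Phi'|^2+|\chi|^2$, and suppose that
\begin{equation}\label{eq:positivity}
V_4-\frac{\mu^2}{M_0^2}|\Phi|^2|\chi|^2\ge\lambda_0R^4
\end{equation}
for some $\lambda_0>0$. Completing the square in $\Phi'$ in Eq.~\eqref{eq:V} gives $V\ge\lambda_0R^4-m^2R^2$, where $m^2=\max(m_\Phi^2,m_\chi^2)$. Since $V(0)=0$, every global minimum has $R^2\le m^2/\lambda_0$.

In this ball, the Hessian with respect to $\Phi'$ is $2M_0^2+O(m^2)$, which is positive for small $\epsilon$. There is thus a unique minimizing value,
\begin{equation}
\Phi'^\alpha=\frac{\mu}{M_0^2}\chi^*\widetilde\Phi^\alpha+O(m^3/M^2).
\end{equation}
By gauge invariance, the remaining potential depends only on $s_\Phi=|\Phi|^2$ and $s_\chi=|\chi|^2$:
\begin{align}
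V={}&-m_\Phi^2s_\Phi-m_\chi^2s_\chi+\lambda_\Phi s_\Phi^2+\lambda_\chi s_\chi^2\nonumber\\
&+\hat\lambda\,s_\Phi s_\chi+O(m^6/M^2).
\end{align}
Here $\lambda_\Phi$, $\lambda_\chi$ and $\lambda_{\Phi\chi}$ are the coefficients in $V_4$ at $\Phi'=0$, and $\hat\lambda=\lambda_{\Phi\chi}-\mu^2/M_0^2$. If $4\lambda_\Phi\lambda_\chi>\hat\lambda^2$, the quadratic part is strictly convex, and its stationary point is
\begin{equation}
v_\Phi^2=\frac{2\lambda_\chi m_\Phi^2-\hat\lambda m_\chi^2}{4\lambda_\Phi\lambda_\chi-\hat\lambda^2},\qquad
v_\chi^2=\frac{2\lambda_\Phi m_\chi^2-\hat\lambda m_\Phi^2}{4\lambda_\Phi\lambda_\chi-\hat\lambda^2}.
\end{equation}
We require both numerators to be positive. The remainder is analytic and of relative order $\epsilon^2$, so it preserves convexity and shifts the minimum only slightly. All configurations with given $s_\Phi$ and $s_\chi$ are gauge equivalent. This establishes Eqs.~\eqref{eq:vev} and~\eqref{eq:induced}.

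The conditions used are open. They hold, for example, for $\mu=M_0$, $m_\Phi=m_\chi=m$, and
\begin{equation}
2V_4=(|\Phi|^2+|\Phi'|^2)^2+|\chi|^4+|\Phi|^2|\chi|^2 ,
\end{equation}
for which $\lambda_0=1/8$ and $v_\Phi^2=v_\chi^2=2m^2$.

\section{Matching and power counting}
\label{app:matching}

\paragraph{Operators}
Below $M$, the fields are the chiral fermions, $H$, $\Phi$, $\chi$, and the gauge bosons. The renormalizable interactions are the gauge couplings, the top Yukawa, $\chi NN$, and a potential in $|H|^2$, $|\Phi|^2$ and $|\chi|^2$.

At dimension five, the charges in Table~\ref{tab:fields} allow no dipole operator and no Weinberg operator. They allow no term in the potential either, because $\varepsilon_{\alpha\beta}\Phi^\alpha\Phi^\beta=0$. The derivative operators, of the form $\psi_3^\dagger\bar\sigma^\mu\psi_\alpha D_\mu\Phi^\alpha$ and $\chi\varepsilon_{\alpha\beta}\Phi^\alpha D^2\Phi^\beta$, can be removed by field redefinitions, which affect only $\Op_1$ at this dimension. What remains is $\Op_{1,\dots,4}$ and $\Op_N=\chi^*\ell NH$. Tree-level exchange of $\Psi$, $F$ and $S$ generates $\Op_1$, $\Op_2$ and $\Op_N$, respectively. The scalar $\Phi'$ couples to no pair of light fermions. Hence $\Op_3$ and $\Op_4$ are absent at tree level.

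\paragraph{The box}
A one-loop diagram with four external legs has $V_3+2V_4'=4$, where $V_3$ and $V_4'$ count its cubic and quartic vertices. Both $\Op_3$ and $\Op_4$ violate the accidental symmetry of Section~\ref{sec:model}, so they need a $\mu$ vertex. They also need a Higgs vertex and one $\kappa$ or $\kappa'$ vertex for each external fermion.\footnote{An external $\ell$ could attach to $x_\nu\ell SH$ instead. Producing an external $H^\dagger$ would then take two more Higgs vertices, for a total of five.} This uses all four vertices. The diagram is a box, in which the two flavons emitted from the fermion line meet at the $\mu$ vertex.

Take $\Op_4$ for quarks, and treat $H$ as a background. The mass matrix with rows $(\bar Q,D_j)$ and columns $(Q,\bar D_j)$ is $\mathcal M=\mathcal M_0+\Delta$. Its diagonal part $\mathcal M_0$ contains the heavy masses, while $\Delta_{12}=\bar x_dH$ and $\Delta_{21}=x_d^TH^\dagger$. At Euclidean momentum $k$, the chirality-flipping propagator is $\mathcal M^\dagger(k^2+\mathcal M\mathcal M^\dagger)^{-1}$. Its term linear in $\Delta$ is
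\begin{equation}
k^2G\Delta^\dagger G-\mathcal M_0G\Delta G\mathcal M_0,\qquad G=(k^2+\mathcal M_0^2)^{-1}.
\end{equation}
The heavy line therefore contributes to $-\mathcal L$ the term
\begin{equation}\label{eq:kernel}
(\kappa_q\Phi^\alpha+\kappa_q'\Phi'^\alpha)q_\alpha\,\sum_j K_j(k^2)\,\kappa_d^{jp}\chi d_p\,H^\dagger,
\end{equation}
with
\begin{equation}
K_j(k^2)=\frac{M_QM_{D_j}x_d^{2j}-k^2\bar x_d^{j*}}{(k^2+M_Q^2)(k^2+M_{D_j}^2)} .
\end{equation}
At $k=0$, this reproduces the tree-level mixing~\eqref{eq:mix}. With one $\mu$ insertion, and neglecting the light masses, the scalar propagators are
\begin{equation}
\langle\Phi'^\alpha\chi\rangle=\frac{\mu\,\widetilde\Phi^\alpha}{k^2(k^2+M_0^2)},\quad
\langle\Phi'^\alpha\Phi^\beta\rangle=\frac{\mu\,\chi^*\varepsilon^{\alpha\beta}}{k^2(k^2+M_0^2)} .
\end{equation}
We contract the scalars in Eq.~\eqref{eq:kernel} with the first of these and use $\int d^4k/(2\pi)^4=\int s\,ds/16\pi^2$, where $s=k^2$. Since $\langle\widetilde\Phi\rangle=(v_\Phi,0)$, the result is $\delta_d^p\,q_1d_pH^\dagger$, with $\delta_d^p$ given by Eq.~\eqref{eq:delta}.

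In the up sector, the factor $\kappa_d^{jp}\chi d_p$ is replaced by $(\kappa_u\Phi^\beta+\kappa'_u\Phi'^\beta)u_\beta$. The two possible contractions have opposite signs and give $\delta_u(q_1u_2-q_2u_1)H$. The rotation to the basis of Eq.~\eqref{eq:Yu} is $\psi_1\to\psi_1+t_\psi^*\psi_2$ and $\psi_2\to\psi_2-t_\psi\psi_1$. It produces the entry $(t_q-t_u)\delta_u$.

\paragraph{All orders}
The effective theory allows no fermion mass and no cubic scalar coupling in the unbroken phase, so its only scale is $\epsilon M$. Consider a contribution to a SM Yukawa coupling with operator insertions of dimensions $d_k$ and with $L$ loops in total, counting those in the matching at $M$. In dimensional regularization it scales as $\xi^L\epsilon^n$, with $n=\sum_k(d_k-4)$, up to powers of $\ln\epsilon$.

The renormalizable interactions conserve three numbers $(n_{10},n_\Phi,n_5)$. These count the fermion doublets $\psi_\alpha$, the fields $\Phi$, and the fields $d$ and $\ell$. The VEV breaks $n_\Phi$ and the flavor generator $T_3$ but preserves $2T_3-n_\Phi$. An entry with $n_1$ legs $\psi_1$ and $n_2$ legs $\psi_2$ therefore requires insertions with total $n_{10}=n_1+n_2$ and $n_\Phi=n_2-n_1$. In the unrotated basis, the required charges are
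\begin{equation}
\begin{array}{llll}
Y_u^{33}: & (0,0,0), & Y_u^{23,32}: & (1,1,0),\\
Y_u^{22}: & (2,2,0), & Y_u^{13,31}: & (1,-1,0),\\
Y_u^{12,21}: & (2,0,0), & Y_u^{11}: & (2,-2,0),\\
Y_{d,e}^{3p}: & (0,0,1), & Y_{d,e}^{2p}: & (1,1,1),\\
Y_{d,e}^{1p}: & (1,-1,1). & &
\end{array}
\end{equation}
The dimension-five operators carry
\begin{equation}
\begin{array}{llll}
\Op_1: & (1,1,0), & \Op_2,\Op_N: & (0,0,1),\\
\Op_3: & (2,0,0), & \Op_4: & (1,-1,1).
\end{array}
\end{equation}
Comparing the lists, only $Y_u^{33}$ has terms with $n=0$. The entries $Y_u^{22}$, $Y_u^{13,31}$, $Y_u^{11}$ and $Y_{d,e}^{2p}$ have none with $n=1$.

Moreover, $Y_u^{11}$ has no term with $n=2$. Two dimension-five insertions with total $n_\Phi=-2$ must be taken from $\Op_4$ and $\Op_1^\dagger$, and no such pair has charges $(2,-2,0)$. A single dimension-six operator would need two $\psi_\alpha$, two $\Phi^\dagger$, and one Higgs field. The only SM invariant of this form is $q_\alpha u_\beta H\widetilde\Phi^\alpha\widetilde\Phi^\beta$, which has $X=4$.

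The $L$-loop contributions are thus at most of order
\begin{equation}\label{eq:bound}
Y_u:\ \xi^L\begin{pmatrix}\epsilon^3&\epsilon&\epsilon^2\\ \epsilon&\epsilon^2&\epsilon\\ \epsilon^2&\epsilon&1\end{pmatrix},\qquad
Y_{d,e}^{ip}:\ \xi^L\begin{pmatrix}\epsilon\\ \epsilon^2\\ \epsilon\end{pmatrix}.
\end{equation}
In $Y_u^{12,21}$ and $Y_{d,e}^{1p}$, the terms with $n=1$ need an insertion of $\Op_3$ or $\Op_4$. Their $L=1$ part is therefore exactly the box computed above, and the remaining loop terms in these entries are $O(\xi\epsilon^2,\xi^2\epsilon)$.

Finally, we rotate by $t_\psi=O(\epsilon)$. The tree-level first rows and the first column of $Y_u$ then vanish to all orders in $\epsilon$, because the combination of $\psi_\alpha$ orthogonal to $\kappa_\psi\langle\Phi\rangle+\kappa'_\psi\langle\Phi'\rangle$ has no tree-level mass term. By Eq.~\eqref{eq:bound}, the omitted terms are $O(\xi\epsilon^2,\xi^2\epsilon)$ in $Y_u^{12,21}$ and $Y_{d,e}^{1p}$, $O(\xi\epsilon^3,\xi^2\epsilon^2)$ in $Y_u^{11}$, and $O(\xi\epsilon^2)$ in $Y_u^{13,31}$. All other entries receive relative corrections of $O(\epsilon^2,\xi)$. This is the accuracy stated for Eqs.~\eqref{eq:Yu} and~\eqref{eq:Yd}.

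\section{Perturbative diagonalization}
\label{app:diag}

\paragraph{Masses and mixings}
Eliminating the top quark from Eq.~\eqref{eq:Yu} replaces the $22$ entry by
\begin{equation}
\hat Y=a_qa_u\Big(x_u^{22}-\frac{x_u^{23}x_u^{32}}{x_u^{33}}\Big).
\end{equation}
For $\xi\ll\epsilon$, one finds $y_t\simeq|x_u^{33}|$, $y_c\simeq|\hat Y|$, and
\begin{equation}\label{eq:yu}
y_u\simeq\Big|\frac{\delta_u^2}{\hat Y}+(t_q-t_u)\delta_u\Big| .
\end{equation}
The first term is familiar from the antisymmetric texture of Refs.~\cite{BDH,BHRR}. The left-handed rotation angles are $\theta^u_{12}\simeq\delta_u/\hat Y\sim\xi/\epsilon$ and $\theta^u_{23}\simeq a_qx_u^{23}/x_u^{33}\sim\epsilon$.

The rows of $Y_d$ have sizes $(\xi\epsilon,\epsilon^2,\epsilon)$. They are linearly independent if $\det\kappa_d\ne0$ and the three vectors
\begin{equation}
I(M_Q,M_{D_j};x_d^{2j},\bar x_d^j),\qquad \frac{x_d^{2j}}{M_{D_j}},\qquad\frac{x_d^{3j}}{M_{D_j}}
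\end{equation}
are independent. This holds generically, because the first vector depends linearly on the free couplings $\bar x_d^{j*}$ with nonzero coefficients, and these do not enter the other two. It is the reason that one ten-plet suffices.

A $\U(3)$ rotation of the $d_p$ makes $Y_d$ upper triangular without changing the sizes of its rows. As in Ref.~\cite{AGST}, the diagonal entries then give the masses, and the left-handed angles are $\theta^d_{ik}\simeq Y_d^{ik}/Y_d^{kk}$ for $i<k$. Thus $(\theta^d_{12},\theta^d_{23},\theta^d_{13})\sim(\xi/\epsilon,\epsilon,\xi)$. For $Y_e$, the corresponding small angles rotate the right-handed leptons. Combining the sectors gives Eq.~\eqref{eq:pattern}.

\paragraph{Benchmark}
We use the same input as Ref.~\cite{AGST}, the SM parameters at $1$\,PeV.\footnote{Running to $10^{12}$\,GeV lowers the quark Yukawa couplings by a few tens of percent (see Ref.~\cite{AHS} for running parameters). This, like the higher-order corrections, can be absorbed in the couplings below.} We set all heavy masses and $\mu$ equal to $M$, and $v_\Phi=v_\chi=0.05M$. The couplings are
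\begin{equation}
\begin{aligned}
\kappa_q&=\kappa_q'=\kappa_u=1, & \kappa_u'&=0.47,\\
\kappa_e&=0.60, & \kappa_e'&=0.30,\\
x_u&=\mathrm{diag}(0.91,0.67), & \bar x_u&=0,
\end{aligned}
\end{equation}
together with
\begin{equation}
\begin{aligned}
\kappa_d&=\mathrm{diag}(0.25,0.35,0.50),\\
\kappa_\ell&=\mathrm{diag}(0.25,0.60,0.50),\\
x_d^{2j}&=(0,\,0.23,\,0.31),\qquad x_e^{2j}=(0,\,0.67,\,0),\\
x_d^{3j}&=x_e^{3j}=(0,\,0,\,-0.40),\\
\bar x_d^j&=(-0.25,\,-0.70,\,0.43\,i),\\
\bar x_e^j&=(-0.24,\,0,\,0).
\end{aligned}
\end{equation}
The zeros keep the arithmetic short and are not needed for Eq.~\eqref{eq:pattern}.

With $\xi\epsilon=1.58\times10^{-4}$, the up sector has $\delta_u=7.6\times10^{-5}$, $\hat Y=2.3\times10^{-3}$, $t_q-t_u=0.0265$ and $\theta_{12}^u=0.034$. The first row of $Y_d$ is
\begin{equation}
\delta_d^p=(0.99,\ 5.15,\ 2.45+3.40\,i)\times10^{-5}.
\end{equation}
Passing to the up-quark mass basis subtracts $\theta^u_{12}$ times the second row from it, so that
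\begin{equation}
Y_d\simeq10^{-5}\begin{pmatrix}0.99&4.5&3.6\,e^{1.2i}\\&20&39\\&&1000\end{pmatrix}.
\end{equation}
At leading order, we obtain
\begin{equation}
\begin{aligned}
(y_u,y_c,y_t)&=(4.6\times10^{-6},\ 2.3\times10^{-3},\ 0.67),\\
(y_d,y_s,y_b)&=(1.0\times10^{-5},\ 2.0\times10^{-4},\ 0.010),\\
(y_e,y_\mu,y_\tau)&=(2.8\times10^{-6},\ 6.0\times10^{-4},\ 0.010),\\
(|V_{us}|,|V_{cb}|,|V_{ub}|)&=(0.22,\ 0.039,\ 0.0036),
\end{aligned}
\end{equation}
and a CKM phase of $1.2$. These agree with the values implied by the benchmarks of Ref.~\cite{AGST}, whose convention for $Y_d$ is the complex conjugate of ours.

\end{document}
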